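\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\D}{\mathbf D}
\newcommand{\bP}{\mathbf P}
\newcommand{\ov}{\overline}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ole}{\preceq}
\newcommand{\oge}{\succeq}
\newcommand{\cC}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large STEKLOV'S PROBLEM FOR POLYNOMIALS\\ ORTHOGONAL OVER A QUASIDISK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

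\begin{abstract}
We prove that the analogue of Steklov's conjecture, which is false on the
circle, is true for area orthogonality. For every doubling measure on a convex
or Dini-smooth domain, the square of the $n$-th orthonormal polynomial is at
most $C/(n\la_n)$ on the boundary, where $\la_n$ is the Christoffel function.
On convex domains the bound is two-sided. We also give a bound for every
quasidisk, which disproves a conjecture of Andrievskii, and show that its
exponent is exact for a sector with a reentrant corner.
\end{abstract}

\section{Introduction and Main Results}

Let $\bP_n$ be the space of complex polynomials of degree at most $n$, let
$G\subset\C$ be a bounded Jordan domain with boundary $L$, and let $\nu$ be a
finite Borel measure with support $\ov G$. For $1\le p<\infty$, the
\emph{Christoffel function} is
\[
\la_n(z)=\la_n(\nu,p,z):=\inf\Big\{\int|P|^pd\nu:\ P\in\bP_n,\ P(z)=1\Big\}.
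\]
Take a monic polynomial of degree $n$ with the least norm in $L^p(\nu)$, divide
it by this norm, and call the result $\pi_n$. Clearly
\begin{equation}\label{triv}
|\pi_n(z)|^p\la_n(z)\le1 .
\end{equation}
For $p=2$ the $\pi_n$ are the orthonormal polynomials and
$\la_n^{-1}=\sum_{j=0}^n|\pi_j|^2$. The left-hand side of \eqref{triv} is then
the share of the last term in this sum. \emph{Steklov's problem} asks whether
this share is $O(1/n)$ when the weight has no smoothness.

Two lines of earlier work lead to this paper. The first concerns weights on an
interval or on the circle, where the answer is negative. Rakhmanov \cite{rak}
disproved Steklov's conjecture, and Aptekarev, Denisov and Tulyakov \cite{adt}
showed that the trivial bound has the right order for weights bounded below.
Unbounded growth occurs for continuous positive weights (Ambroladze
\cite{amb}), and power growth for weights bounded above and below (Denisov
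\cite{den}).

The second concerns measures $d\nu=h\,dm$, where $m$ is area. The order of
$\pi_n$ on $L$ has been found when the data are regular; see Suetin \cite{sue},
Stylianopoulos \cite{sty}, Hedenmalm and Wennman \cite{hw1}, and H\"ubner
\cite{hub}. The last and most recent of these papers obtains asymptotics on $L$
when $h$ and the tangent to $L$ are H\"older continuous with exponent greater
than $1/2$. For rough data the known bounds \cite{sue,abd,and} are of the type
\eqref{triv}. To describe them, let $\Phi$ map $\Om:=\ov\C\setminus\ov G$
conformally onto $\{|w|>1\}$ with $\Phi(\infty)=\infty$, $\Phi'(\infty)>0$. Put
$\Psi:=\Phi^{-1}$ and
\[
\rho_\de(z):=\operatorname{dist}\big(z,\{\z\in\Om:|\Phi(\z)|=1+\de\}\big),
\qquad z\in L .
\]
Let $G$ be a \emph{quasidisk}, i.e., let $L$ be a quasiconformal curve. Let
$\nu$ be a \emph{generalized Jacobi measure}, i.e.,
$h=h_0\prod_{j}|z-z_j|^{\al_j}$ with finitely many $z_j\in L$, $\al_j>-2$, and
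a measurable $h_0$ lying between two positive constants. Andrievskii
\cite{and} proved that, up to constant factors,
\begin{equation}\label{jac}
\la_n(z)\asymp\rho_{1/n}(z)^2\prod_j\big(|z-z_j|+\rho_{1/n}(z)\big)^{\al_j},
\qquad z\in L .
\end{equation}
For the unit disk $\D$, $h=h_0$ and $p=2$, this and \eqref{triv} give
$|\pi_n|\le Cn$. By analogy with Rakhmanov's theorem, he conjectured that
neither this bound nor its version for quasidisks can be improved.

We show that the opposite is true. Call $\nu$ \emph{doubling} if its support is
$\ov G$ and
\[
\nu(D(z,2r))\le C_\nu\,\nu(D(z,r)),\qquad z\in\ov G,\ r>0,
\]
where $D(z,r):=\{\z:|\z-z|<r\}$. Generalized Jacobi measures on a quasidisk are
doubling, and so are the measures $h_0(1-|z|)^a\,dm$, $a>-1$, on $\D$.

\begin{theorem}\label{th1}
Let $\nu$ be doubling and $1\le p<\infty$. If $G$ is convex, then
\begin{equation}\label{main}
\frac1{Cn}\le|\pi_n(z)|^p\la_n(z)\le\frac Cn,\qquad z\in L,\ n\in\N,
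\end{equation}
with $C=C(G,C_\nu,p)$. If $L$ is Dini-smooth, the upper bound holds, and the
lower bound holds with $\pi_n(z)$ replaced by $\pi_n(\z)$ for some
$\z\in\ov G\cap D(z,C/n)$.
\end{theorem}

In particular, for every measurable weight on $\D$ with $1\le h\le T$, the
orthonormal polynomials satisfy
\[
C(T)^{-1}\sqrt n\le|\pi_n(z)|\le C(T)\sqrt n,\qquad |z|=1,\ n\in\N,
\]
just as for $h\equiv1$.

On a general quasidisk, what matters is how the interior harmonic measure
compares with the exterior one. Let $\varphi$ map $G$ conformally onto $\D$.
For $z\in L$, the arc $\{\z\in L:|\Phi(\z)-\Phi(z)|<u\}$, $0<u\le1$, has
exterior harmonic measure of order $u$. Let $\om_z(u)$ be its harmonic measure
in $G$ at the point $\varphi^{-1}(0)$. A \emph{gauge} is a nondecreasing
function $\psi$ on $(0,\infty)$ such that $\psi(u)/u$ is nonincreasing and
$\psi(1)=1$.

\begin{theorem}\label{th2}
Let $G$ be a quasidisk, $\nu$ doubling, $1\le p<\infty$, and $z\in L$. Suppose
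that a gauge $\psi$ satisfies
\begin{equation}\label{hyp}
\frac{\om_z(u)}{\om_z(v)}\le C_0\frac{\psi(u)}{\psi(v)},\qquad 0<u\le v\le1 .
\end{equation}
Then, with $C=C(G,C_\nu,p,C_0)$,
\begin{equation}\label{gen}
|\pi_n(z)|^p\la_n(z)\le C\psi(1/n),\qquad n\in\N .
\end{equation}
If $\psi(u)=u$, then $|\pi_n(\z)|^p\la_n(z)\ge1/(Cn)$ for some
$\z\in\ov G\cap D(z,C\rho_{1/n}(z))$. If, moreover, $z$ lies on the boundary of
the convex hull of $G$, this holds for all $\z\in D(z,\rho_{1/n}(z)/C)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\nu$ be doubling, $1\le p<\infty$, $z\in L$, $n\in\N$, and let $C$ depend
only on $G,C_\nu,p$.

{\rm(i)} For every quasidisk, $|\pi_n(z)|^p\la_n(z)\le C\rho_{1/n}(z)^{1/2}$.

{\rm(ii)} If $L$ is piecewise Dini-smooth without cusps and $\al\pi$ is its
largest interior angle, then
$|\pi_n(z)|^p\la_n(z)\le Cn^{-\min(1,(2-\al)/\al)}$.
\end{corollary}

By (i), the bound \eqref{triv} can be improved by a power of $n$ for every
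quasidisk, every generalized Jacobi measure and every boundary point. Thus the
conjecture in \cite{and} fails in all cases. For $h=h_0$ and $p=2$, since
$\rho_{1/n}\ge cn^{-2}$, we get $|\pi_n|\le Cn^{3/2}$ on every quasidisk.

By (ii), Steklov's bound $C/n$ holds on piecewise smooth domains without
reentrant corners. At a reentrant corner it can fail, and the exponent in (ii)
is exact.

\begin{theorem}\label{th3}
Let $1<\al<2$, $G=\{z:0<|z|<1,\ |\arg z|<\al\pi/2\}$, $p=2$, and $\ve>0$. There
is a weight $h$ on $G$, lying between two positive constants, such that
\[
\max_{z\in L}|\pi_n(z)|^2\la_n(z)\ge n^{-(2-\al)/\al-\ve}
\]
for infinitely many $n$.
\end{theorem}

Finally, continuity of the weight is enough for an asymptotic formula on $L$.
By \cite{amb}, the analogous statement for weights on the circle is false.

\begin{theorem}\label{th4}
Let $L$ be of class $C^{1+a}$ for some $a>0$, let $h$ be continuous and
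positive on $\ov G$, and let $p=2$. Then, uniformly for $z\in L$,
\[
\lim_{n\to\infty}\frac{|\pi_n(z)|^2}{n}=\frac{|\Phi'(z)|^2}{\pi h(z)} .
\]
\end{theorem}

We work with the Cauchy transform of the measure $|\pi_n|^pd\nu$. Its
factorization \eqref{fact} is classical for $p=2$. It underlies the
$\ov\partial$-problem of Its and Takhtajan \cite{it} and the potential problem
of Hedenmalm and Wennman \cite{hw2}. We combine it with the rapidly decreasing
polynomials of \cite{and} and a weighted form of Widman's hole-filling argument
\cite{wid}. This produces a layer inside $G$ on which the Cauchy transform is
small. The masses on the two sides of the layer are then controlled by the two
harmonic measures. The proof of Theorem \ref{th3} uses lacunary products of the
kind introduced by Horowitz \cite{hor}.

Section 2 collects the auxiliary estimates, and Section 3 proves the theorems.
From now on $G$ is a quasidisk and $\nu$ is doubling. We write $a\ole b$ if
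$a\le cb$, and $a\asymp b$ if $a\ole b\ole a$. The constants $c,\ve,\ldots$
depend only on $G,C_\nu,p,C_0$ and on parameters that have been fixed; they do
not depend on $n$.

\section{Auxiliary Results and Constructions}

Extend $\Phi$ and $\varphi$ to quasiconformal homeomorphisms of $\C$. The
following distortion theorem applies to them, their inverses and their
compositions.

\begin{lemma}[{see \cite[p.~29, Theorem 2.7]{ab}}]\label{dist}
Let $F$ be a $K$-quasiconformal homeomorphism of $\C$, let $\z_1,\z_2,\z_3$ be
distinct, and let $x=|\z_1-\z_2|/|\z_1-\z_3|$. Then
\[
|F(\z_1)-F(\z_2)|\le c(K)\max(x^K,x^{1/K})\,|F(\z_1)-F(\z_3)| .
\]
\end{lemma}

Let $K$ be the dilatation of $\Phi$, and put
\[
[z,\z]:=|\Phi(z)-\Phi(\z)|,\quad B(z,u):=\{\z:[z,\z]<u\},\quad
r(z,u):=\operatorname{dist}(z,\partial B(z,u)).
\]
By Lemma \ref{dist}, $D(z,r(z,u))\subset B(z,u)\subset D(z,c\,r(z,u))$ and
\begin{equation}\label{rad}
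(v/u)^{1/K}\ole r(z,v)/r(z,u)\ole(v/u)^K,\qquad u\le v .
\end{equation}
Also $r(\z,u)\asymp r(z,u)$ if $[z,\z]\ole u$, and $r(z,u)\asymp\rho_u(z)$ for
$z\in L$, $u\ole1$. Hence there is $s_0$ such that
\begin{equation}\label{dbl}
\nu(B(z,v))\ole(v/u)^{s_0}\nu(B(z,u)),\qquad z\in\ov G,\ u\le v .
\end{equation}

We need two consequences of the theory of Dzjadyk kernels.

\begin{lemma}[{\cite[Lemma 4]{and}, \cite[p.~389, Theorem 2.4]{ab}}]\label{dz}
{\rm(i)} For $j,s\in\N$ and $z\in L$ there is $p_{j,s,z}\in\bP_j$ with
$p_{j,s,z}(z)=1$ and
\[
|p_{j,s,z}(\z)|\le c(G,s)\big(1+|\z-z|/\rho_{1/j}(z)\big)^{-s},
\qquad\z\in\ov G .
\]
{\rm(ii)} For $j\ge2$ and $\xi$ in a bounded subset of $\Om$ there is
$Q\in\bP_{4j+1}$ with $Q(\xi)=1$ and
$|Q(\z)|\ole|\tilde\xi-\xi|/|\tilde\xi-\z|$ on $\ov G$, where
$\tilde\xi:=\Psi((1+1/j)\Phi(\xi))$.
\end{lemma}

We also use the Bernstein--Walsh inequality: $|P|\le|\Phi|^j\max_L|P|$ in $\Om$
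for $P\in\bP_j$.

Fix $n\in\N$. A function of $w$ will also be regarded as a function of $z$
through $w=\Phi(z)$. Put
\[
t(w):=\max(1-|w|,1/n),\qquad r(z):=r(z,t(z)).
\]
Note that $|t(z)-t(\z)|\le[z,\z]$.

\begin{lemma}\label{peak}
For every fixed $s>0$ and every $z\in\ov G$ there is $q\in\bP_n$ such that
$|q|\ge1$ on $B(z,t(z))$ and $|q(\z)|\ole(1+[z,\z]/t(z))^{-s}$ on $\ov G$.
\end{lemma}

\begin{proof}
Take $z'\in L$ with $[z,z']\le t(z)$ and $P=p_{j,s',z'}$ with $s'\ge Ks$. Then
$|P(\z)|\ole(1+j[z',\z])^{-s}$ on $\ov G$. By the Bernstein--Walsh inequality,
$|P|\ole1$ on $B(z',1/j)$. By the Schwarz lemma, $|P|\ge1/2$ on $B(z',\ve/j)$
for some $\ve<1$. Choose $j=\lfloor\ve/(2t(z))\rfloor\le n$ and $q=2P$. If
$j=0$, take $q=1$.
\end{proof}

The next lemma expresses the two-dimensional nature of $\nu$.

\begin{lemma}\label{thin}
There is $\eta_0\in(0,1)$ such that for $z\in\ov G$, $0<u\le4$ and $0<\de\le1$,
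\[
\nu(\{\z\in B(z,u):1-|\Phi(\z)|<\de u\})\ole\de^{\eta_0}\nu(B(z,u)).
\]
\end{lemma}

\begin{proof}
The image of $\nu$ under $\Phi$ is doubling on $\ov\D$. A dyadic Carleson box
in $\ov\D$ contains a disk of comparable size which misses its two children. So
the children carry at most a fixed fraction $1-\ve$ of its mass. Iterate this,
starting from boundedly many boxes of size $\asymp u$.
\end{proof}

Fix $\eta:=\eta_0/p$ and $s:=s_0+7$, and define
\[
k(z,\z):=\Big(\frac{t(\z)}{t(z)}\Big)^\eta\Big(1+\frac{[z,\z]}{t(z)}\Big)^{-s}.
\]
The first factor is small when $\z$ is much closer to $L$ than $z$ is.

\begin{lemma}\label{nik}
For $P\in\bP_n$ and $z\in\ov G$,
\[
\nu(B(z,t(z)))\sup_{B(z,t(z)/2)}|P|^p\ole\int k(z,\z)|P(\z)|^pd\nu(\z).
\]
\end{lemma}

\begin{proof}
Put $W(\z):=k(z,\z)\nu(B(\z,t(\z)))$ and $A:=\sup_{\ov G}|P|^pW$. Let
$\xi,\z\in\ov G$. By \eqref{dbl} and the inequality $t(z)+[z,\xi]\ge t(\xi)$,
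we have $W(\xi)\ole W(\z)(1+n[\xi,\z])^{s_1}$ with a constant $s_1$. If
$\z\in B(\xi,t(\xi)/2)$, then $k(z,\z)\asymp k(z,\xi)$ and
$W(\z)\asymp W(\xi)$. We claim that
\begin{equation}\label{loc}
|P|^p\ole A/W(\xi)\quad\text{on }B(\xi,t(\xi)/2).
\end{equation}
If $t(\xi)>1/n$, this set lies in $G$ and the claim is clear. If $t(\xi)=1/n$,
take $q$ from Lemma \ref{peak} for the point $\xi$ and the exponent $s_1$. Then
$|Pq|^p\ole A/W(\xi)$ on $\ov G$, and the Bernstein--Walsh inequality gives
\eqref{loc}.

Now choose $\xi$ with $|P(\xi)|^pW(\xi)\ge A/2$. By \eqref{loc} and the Schwarz
lemma, $|P|\ge|P(\xi)|/2$ on $B(\xi,\ve t(\xi))$. Integration over this set
gives $A\ole\int k(z,\z)|P|^pd\nu$. It remains to apply \eqref{loc} with
$\xi=z$.
\end{proof}

Since $k\le1$, Lemmas \ref{peak} and \ref{nik} give
\begin{equation}\label{chr}
\la_n(z)\asymp\nu(B(z,1/n)),\qquad z\in L .
\end{equation}
For generalized Jacobi measures this is \eqref{jac}.

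Write $f:=\pi_n$, and introduce the probability measure $\sigma$ and its Cauchy
transform:
\[
d\sigma:=|f|^pd\nu,\qquad\cC(\xi):=\int\frac{d\sigma(\z)}{\xi-\z}.
\]
As $\nu$ has no atoms, extremality gives $\int P\ov f|f|^{p-2}d\nu=0$ for all
$P\in\bP_{n-1}$. For $q\in\bP_n$, apply this to
$P(\z)=(q(\xi)f(\z)-f(\xi)q(\z))/(\xi-\z)$. We obtain
\begin{equation}\label{fact}
q(\xi)\,\cC(\xi)=f(\xi)\int\frac{q(\z)\ov{f(\z)}|f(\z)|^{p-2}}{\xi-\z}\,d\nu(\z)
\end{equation}
for almost every $\xi\in\C$ and for every $\xi\notin\ov G$.

\begin{lemma}\label{cau}
For $z\in\ov G$,
\[
\int_{B(z,t(z)/2)}|\cC|\,dm\ole r(z)\int k(z,\z)\,d\sigma(\z).
\]
\end{lemma}

\begin{proof}
Let $M$ be the supremum of $|f|$ on $B(z,t(z)/2)$, and take $q$ from Lemma
\ref{peak}. By \eqref{fact} and Fubini's theorem, the left-hand side is
$\ole r(z)M\int|q||f|^{p-1}d\nu$. For every $a>0$ we have
$M|f|^{p-1}\le a^{1-p}M^p+a|f|^p$. Use this with $a=(t(\z)/t(z))^\eta$. The
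second term contributes $\ole\int k(z,\z)d\sigma(\z)$.

For the first term, split $\ov G$ by means of the sets $B(z,2^jt(z))$. Since
$\eta(p-1)<\eta_0$, Lemma \ref{thin} and \eqref{dbl} give
\[
\int|q(\z)|\Big(\frac{t(z)}{t(\z)}\Big)^{\eta(p-1)}d\nu(\z)
\ole\sum_{j\ge0}2^{j(s_0-s)}\nu(B(z,t(z)))\ole\nu(B(z,t(z))).
\]
Lemma \ref{nik} finishes the proof.
\end{proof}

By the Vitali covering lemma, there are finitely many points $\xi_j\in\ov G$
such that, with $t_j:=t(\xi_j)$, the sets $B(\xi_j,t_j/160)$ are disjoint and
the sets $B(\xi_j,t_j/32)$ cover $\ov G$. The sets $B(\xi_j,t_j/2)$ have
bounded overlap. Let $E$ be their union.

Call a positive continuous function $V$ on the $w$-plane \emph{slow} if
\begin{equation}\label{slow}
V(w)\le V(w')\max\Big(1,\frac{t(w)}{t(w')}\Big)^{\eta/2}
\Big(1+\frac{|w-w'|}{t(w)}\Big)^2,\qquad w,w'\in\C .
\end{equation}
Positive linear combinations of slow functions are slow.

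\begin{lemma}\label{key}
Let $V$ be slow. Let $\chi$ be locally Lipschitz in $\C$ and analytic in a
neighborhood of $\ov\C\setminus E$, and let $|\ov\partial\chi|\le V/r$ a.e.\ in
$E$. Then
\[
\Big|\int\chi\,d\sigma-\chi(\infty)\Big|\ole\int V\,d\sigma ,
\]
with a constant independent of $V$ and $\chi$.
\end{lemma}

\begin{proof}
By the Cauchy--Green formula and Lemma \ref{cau}, the left-hand side equals
\[
\frac1\pi\Big|\int_E\cC\,\ov\partial\chi\,dm\Big|
\ole\int\sum_jV(\xi_j)k(\xi_j,\z)\,d\sigma(\z).
\]
Put $X_j:=1+[\xi_j,\z]/t_j$, so that $X_j\ge t(\z)/t_j$. By \eqref{slow} and
$s\ge7$,
\[
V(\xi_j)k(\xi_j,\z)\le V(\z)\min\Big(\frac{t(\z)}{t_j},\frac{t_j}{t(\z)}\Big)^{\eta/2}X_j^{-3}.
\]
When $t_j$ ranges over one dyadic interval, the points $\Phi(\xi_j)$ are
$\ve t_j$-separated, so $\sum X_j^{-3}\ole1$. The sum over the dyadic intervals
is geometric. Hence $\sum_jV(\xi_j)k(\xi_j,\z)\ole V(\z)$.
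\end{proof}

To build test functions $\chi$ we regularize $\Phi$. By Lemma \ref{dist} there
are functions $0\le g_j\le1$, with Lipschitz constants $\ole1/r(\xi_j)$, which
equal $1$ on $B(\xi_j,t_j/16)$ and vanish outside $B(\xi_j,t_j/8)$. Put
\[
\Phi_n:=\Phi+\sum_j\frac{g_j}{\max(1,\sum_ig_i)}\,\big(\Phi(\xi_j)-\Phi\big).
\]
Where $|\Phi|<1+1/(32n)$, the coefficients in this sum add up to $1$. Where
$|\Phi|>1+1/(64n)$, Cauchy's estimate gives $|\Phi'|\ole t/r$. Thus $\Phi_n$ is
locally Lipschitz, coincides with $\Phi$ near $\C\setminus E$, and
\begin{equation}\label{reg}
|\Phi_n-\Phi|\le t/7,\qquad|\nabla\Phi_n|\ole t/r\quad\text{in }E .
\end{equation}
In particular, $V\circ\Phi_n\asymp V\circ\Phi$ for every slow $V$.

Let $H$ be Lipschitz in the $w$-plane and analytic in $\{1<|w|\le\infty\}$, and
let $|\nabla H|$ denote its local Lipschitz constant. Lemma \ref{key} and
\eqref{reg} show that, for slow $V$,
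\begin{equation}\label{test}
t|\nabla H|\le V\ \text{ for }|w|\le2\quad\Longrightarrow\quad
\Big|\int H\circ\Phi_n\,d\sigma-H(\infty)\Big|\ole\int V\,d\sigma .
\end{equation}

We end this section by verifying condition \eqref{hyp}.

\begin{lemma}\label{gauge}
Condition \eqref{hyp} holds, with $C_0$ independent of $z\in L$, in the
following cases.

{\rm(i)} $G$ is any quasidisk, and $\psi$ is a suitable gauge with
$\psi(u)\asymp\rho_u(z)^{1/2}$ for $u\le1$.

{\rm(ii)} $G$ is convex or $L$ is Dini-smooth, and $\psi(u)=u$.

{\rm(iii)} $L$ is as in Corollary \ref{cor}{\rm(ii)}, and $\psi(u)=u^\beta$,
$\beta=\min(1,(2-\al)/\al)$. For $z$ at a distance $\oge1$ from the corners one
may take $\psi(u)=u$.
\end{lemma}

\begin{proof}
Let $g=\varphi^{-1}$ and $0<u\le v\le1$. Write $\rho_u=\rho_u(z)$,
$\om=\om_z$, $X=\rho_u/\rho_v$. By Lemma \ref{dist} and Koebe's theorem,
\[
\rho_u\asymp\om(u)\,|g'((1-\om(u))\varphi(z))|\asymp u\,|\Psi'((1+u)\Phi(z))| .
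\]
Koebe's distortion theorem gives $\om(u)/\om(v)\ole X^{1/2}$ and
$u/v\ole X^{1/2}$. So in (i) we can take for $\psi$ a constant multiple of
$\sup_{0<v\le1}\min(1,u/v)\rho_v^{1/2}$.

If $G$ is convex, then $\re(1+wg''/g')>0$ and $\re(1+w\Psi''/\Psi')>0$. Hence
$|wg'(w)|$ and $|w\Psi'(w)|$ increase along rays, and
$\om(u)/\om(v)\ole X\ole u/v$.

If $L$ is Dini-smooth, then $|g'|\asymp1$ and $|\Psi'|\asymp1$
\cite[Theorem 3.5]{pom}. In case (iii), let $z'$ be the corner nearest to $z$
and let $\al'\pi$ be its interior angle. Put
$Y=(\rho_u+|z-z'|)/(\rho_v+|z-z'|)$, so that $X\le Y\le1$. The behavior of
conformal maps at Dini-smooth corners \cite[Theorem 3.9]{pom} gives
\[
\om(u)/\om(v)\asymp(X/Y)\,Y^{1/\al'},\qquad u/v\asymp(X/Y)\,Y^{1/(2-\al')} .
\]
Both assertions of (iii) follow.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
Denote the given boundary point by $z_0$, and let $w_0:=\Phi(z_0)$. Let
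$64/n\le u\le1$ and $0<\gamma\le\eta/3$. On the $w$-plane define
\[
\ell:=u+|w-w_0|,\qquad x:=t\sqrt{n/\ell},\qquad a:=\psi(u)/\psi(\ell),
\]
\[
V_0:=a\,(n\ell)^{-\gamma/2},\qquad V_1:=a\min(x,1/x)^\gamma .
\]
We have $1/n\le t\le\ell$, $u/\ell\le a\le1$ and $|\nabla a|\le a/\ell$. Since
$\ell(w')/\ell(w)\le1+|w-w'|/t(w)$, both $V_0$ and $V_1$ are slow. The layer
mentioned in the introduction is $\{1\le x\le2\}$. On it $V_1\asymp a$, whereas
$V_0$ is much smaller than $a$ when $nu$ is large.

\emph{Step 1: the layer carries little mass.} The function $H:=V_1-V_0$
vanishes for $|w|\ge1-1/n$, because there $x=(n\ell)^{-1/2}$. Also
$t|\nabla x|\le2x$ and
\[
(t/\ell)V_1\le(t/\ell)\,a\,x^{-\gamma}=(t/\ell)^{1-\gamma}V_0\le V_0 .
\]
Therefore $t|\nabla H|\ole\gamma V_1+V_0$, and \eqref{test} gives
\[
\int V_1\,d\sigma\le c\gamma\int V_1\,d\sigma+c\int V_0\,d\sigma
\]
with $c$ independent of $\gamma$. Fix $\gamma$ so small that $c\gamma\le1/2$.
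Then
\begin{equation}\label{layer}
\int V_1\,d\sigma\ole I(u):=\int V_0\,d\sigma .
\end{equation}

\emph{Step 2: the mass outside the layer.} Let $\theta:=\min(1,\max(2-x,0))$
and $w_1:=(1-u)w_0$. Note that $\theta=1$ for $|w|\ge1-8/n$. Where $x\le2$ we
have $t/\ell\le2(n\ell)^{-1/2}\le1/4$. There
\[
2\ell\ge|w-w_1|\ge\max(\ell-2u,\,u-t)\ge(\ell-2t)/3\ge\ell/6 .
\]
Hence the function
\[
H(w):=\theta(w)\,u\,\frac{w+w_1}{w-w_1}
\]
is Lipschitz and analytic in $\{|w|>1\}$, and $H(\infty)=u$. For $|w|\le2$,
\[
t|\nabla H|\ole\frac u\ell\,1_{\{1\le x\le2\}}+\frac{ut}{\ell^2}\,1_{\{x\le2\}}
\ole V_1+V_0 .
\]
For $|w|\le1+1/n$ we have $|w|^2=1+O(t)$, and so
\[
\re H=\theta u\,\frac{|w|^2-(1-u)^2}{|w-w_1|^2}=P_u+O(V_0),\qquad
P_u:=\theta\,\frac{u^2(2-u)}{|w-w_1|^2}\asymp\theta\,\frac{u^2}{\ell^2}.
\]
By \eqref{test} and \eqref{layer},
\begin{equation}\label{out}
\Big|\int P_u\circ\Phi_n\,d\sigma-u\Big|\ole I(u).
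\end{equation}

\emph{Step 3: the mass inside the layer.} Let $b:=\om_{z_0}(u)$ and
\[
F(\z):=\frac{b}{b+1-\varphi(\z)\ov{\varphi(z_0)}},\qquad\z\in G .
\]
Then $\re F\ge|F|^2$. Lemma \ref{dist}, applied to $\varphi\circ\Psi$, gives
$|\varphi(\z)-\varphi(z_0)|\asymp\om_{z_0}([z_0,\z])$. Hence $\re F\oge1$ on
$G\cap B(z_0,u)$. By \eqref{hyp}, we also get $|F|\ole a$ on $G$.

The function $\chi:=(1-\theta\circ\Phi_n)F$ has compact support in $G$; extend
it by zero. Its $\ov\partial$-derivative vanishes a.e.\ outside the set where
$1\le x\circ\Phi_n\le2$. Thus $|\ov\partial\chi|\ole V_1/r$. By Lemma \ref{key}
and \eqref{layer},
\begin{equation}\label{in}
\int\re\chi\,d\sigma\ole I(u).
\end{equation}

\emph{Step 4: the upper bound.} The functions $P_u\circ\Phi_n$ and $\re\chi$
are nonnegative, and their sum is $\oge1$ on $\ov G\cap B(z_0,u)$. By
\eqref{out} and \eqref{in},
\begin{equation}\label{sum}
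\sigma(B(z_0,u))\ole u+I(u)\le\psi(u)+I(u).
\end{equation}
Let $M\ge64$ and $A:=\sup_{v\ge M/n}\sigma(B(z_0,v))/\psi(v)<\infty$. For
$M/n\le u\le1$,
\begin{equation}\label{err}
I(u)\ole\sum_{j\ge0}\frac{\psi(u)}{\psi(2^ju)}\,(2^jnu)^{-\gamma/2}\sigma(B(z_0,2^ju))
\ole A\,\psi(u)(nu)^{-\gamma/2}.
\end{equation}
For $v\ge1$ we have $\sigma(B(z_0,v))\le1\le\psi(v)$. So \eqref{sum} gives
$A\le c+cM^{-\gamma/2}A$, with $c$ independent of $M$. Fixing $M$ large, we get
$A\ole1$. Consequently,
\begin{equation}\label{car}
\sigma(B(z_0,v))\ole\psi(v),\qquad v\ge1/n .
\end{equation}
Since $k(z_0,\z)\le(1+n[z_0,\z])^{-2}$ and $\psi(2^j/n)\le2^j\psi(1/n)$, it
follows that $\int k(z_0,\z)d\sigma(\z)\ole\psi(1/n)$. Lemma \ref{nik} and
\eqref{chr} now give \eqref{gen}.

\emph{Step 5: the lower bounds.} Let $\psi(u)=u$. By \eqref{out} and
\eqref{err},
\begin{equation}\label{pois}
\int P_u\circ\Phi_n\,d\sigma=u\big(1+O((nu)^{-\gamma/2})\big),
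\qquad M/n\le u\le1 .
\end{equation}
By \eqref{car}, the part of this integral over the complement of $B(z_0,Nu)$ is
$\ole u/N$. Take $nu$ and $N$ to be large constants. We find a constant $M_1$
such that
\begin{equation}\label{low}
\sigma(B(z_0,M_1/n))\oge1/n .
\end{equation}
For small $n$ this is trivial, after $M_1$ is increased. Put
\[
\rho:=r(z_0,1/n),\qquad\nu_0:=\nu(B(z_0,1/n)),\qquad f_0:=(n\nu_0)^{-1/p}.
\]
By \eqref{low} and \eqref{dbl}, $|f|\oge f_0$ at some point of
$\ov G\cap B(z_0,M_1/n)$. This is the first lower bound.

Now suppose that $z_0$ is on the boundary of the convex hull. After a rotation,
$\re(\z-z_0)\le0$ on $\ov G$. Lemma \ref{nik} and \eqref{car} give
$|f|\ole f_0$ on $\ov G\cap B(z_0,M_1/n)$ and on $B(z_0,1/(2n))$. By Lemma
\ref{thin} and \eqref{low}, for small $\ve$ the set
\[
S:=\{\z\in B(z_0,M_1/n):1-|\Phi(\z)|\ge\ve/n\}
\]
has $\sigma(S)\oge1/n$. For $\z\in S$ we have $|\z-z_0|\ole\rho$ and
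$\re(z_0-\z)\ge\operatorname{dist}(\z,L)\oge\rho$. Let $\de>0$ be small and
$\xi:=z_0+\de\rho$. Then
\begin{equation}\label{c1}
\re\cC(\xi)\ge\int_S\frac{\re(\xi-\z)}{|\xi-\z|^2}\,d\sigma(\z)\oge\frac1{n\rho}.
\end{equation}
All constants in the rest of the proof are independent of $\de$.

Suppose that $|f(z_0)|\le\de f_0$. Then $|f(\xi)|\ole\de f_0$ by the Schwarz
lemma. Take $q$ from Lemma \ref{peak} for the point $z_0$. By \eqref{car},
\[
f_0\int|q||f|^{p-1}d\nu\le\int|q|(f_0^p+|f|^p)\,d\nu\ole1/n .
\]
By Lemma \ref{thin} and \eqref{rad}, the disk $D:=D(z_0,\sqrt\de\rho)$ has
$\nu(D)\ole\de^{\eta_1}\nu_0$ for some $\eta_1>0$. For $\z\in\ov G$ we have
$|\xi-\z|\ge\de\rho$, and $|\xi-\z|\ge\sqrt\de\rho$ if $\z\notin D$. So
\eqref{fact} yields
\[
|\cC(\xi)|\ole\de f_0\Big(\frac{f_0^{p-1}\de^{\eta_1}\nu_0}{\de\rho}
+\frac{1}{nf_0\sqrt\de\rho}\Big)=\frac{\de^{\eta_1}+\sqrt\de}{n\rho}.
\]
For small $\de$ this contradicts \eqref{c1}. Hence $|f(z_0)|\oge f_0$. By the
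Schwarz lemma, the same bound holds on $D(z_0,\ve\rho)$.
\end{proof}

Theorem \ref{th1} and Corollary \ref{cor} follow from Theorem \ref{th2} and
Lemma \ref{gauge}.

\begin{proof}[\bf Proof of Theorem \ref{th3}]
The notation introduced in this proof is local to it. Fix $\de\in(0,1/2)$ and
$\mu\in(1/\al,1)$. Put $\kappa:=1+\mu/2$ and $\theta_0:=\al\pi/2$, and write
$z=e^{-\tau+i\theta}$. We construct a weight $h\asymp1$ and an analytic
function $F$ which is large near the circular side and at the vertex, and which
is orthogonal to all polynomials. Then we perturb $h$.

\emph{Step 1: the function $F$.} Let $i_1=1$, $j_k=ki_k$, $i_{k+1}=100j_k$, and
let $\Lambda$ be the set of integers in $\bigcup_k[i_k,j_k]$. With
$a:=2^{(1-\de)/2}$, put
\[
\Pi(z):=\prod_{j\in\Lambda}\frac{1+a\,e^{i\vartheta_j}z^{2^j}}{1+a^{-1}e^{i\vartheta_j}z^{2^j}},
\qquad W(\tau):=a^{2\#\{j\in\Lambda:\,2^j\tau\le1\}} .
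\]
The zeros of the $j$-th factor are equally spaced on the circle
$\tau=2^{-j}\log a$. Choose $\vartheta_j$ so that their arguments differ from
$\pm\theta_0$ by at least $2^{-j}$ modulo $2\pi$. Let $Z$ be the zero set of
$\Pi$.

The modulus of the $j$-th factor is $a(1+O(2^j\tau))$ when $2^j\tau$ is small,
and $1+O(e^{-2^j\tau})$ when $2^j\tau$ is large. For each of the boundedly many
remaining $j$, it is comparable to the minimum of $1$ and $2^j$ times the
distance from $z$ to the zeros of that factor. Hence $|\Pi|\asymp1$ for
$\tau\ge1$, and
\begin{equation}\label{hor}
|\Pi(z)|^2\asymp W(\tau)\min\big(1,\operatorname{dist}(z,Z)/\tau\big)^2,
\qquad0<\tau\le1 .
\end{equation}
Moreover, $W(\tau)\le W(\tau')\le2(\tau/\tau')^{1-\de}W(\tau)$ for
$\tau'\le\tau$. Thus $|\Pi|\ole1+\tau^{-1/2}$, and the same bound holds for the
partial products. Define
\[
F(z):=z^{-\kappa}\,T(z)\,\Pi(z),\qquad T(z):=(z-e^{i\theta_0})(z-e^{-i\theta_0}).
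\]
This function is integrable over $G$.

\emph{Step 2: a weight $h\asymp1$ such that}
\begin{equation}\label{ann}
\int_Gq\,\ov F\,h\,dm=0\quad\text{for every polynomial }q .
\end{equation}
Since $\pi/2<\mu\theta_0<\pi$, there is a positive continuous function $g$ with
$\int_0^{\theta_0}g(y)\cos\mu(\theta_0-y)\,dy=0$. With $x:=\theta_0-|\theta|$,
put
\[
\Theta(\theta):=\frac1\mu\int_0^xg(y)\sin\mu(x-y)\,dy,\qquad
A(\tau):=\frac1\mu\int_0^\tau W(y)\sinh\mu(\tau-y)\,dy .
\]
Then $\Theta\in C^2$, $\Theta\asymp x^2$, $|\Theta'|\ole x$, and
$\Theta''+\mu^2\Theta=g(x)$. Also $A''-\mu^2A=W$. For $\tau\le1$ we have
$A\asymp\tau^2W$ and $A'\asymp\tau W$, and for $\tau\ge1$ we have
$A\asymp A'\asymp e^{\mu\tau}$.

The function $U:=A(\tau)\Theta(\theta)$ is locally $C^{1,1}$, its gradient
vanishes on the two radii of $G$, and $|z|^2\Delta U=W\Theta+Ag$. Therefore
\begin{equation}\label{lap}
\Delta U\asymp|z|^{-2\kappa}|T|^2W\ \text{ in }G,\qquad
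|\nabla U|\ole\tau\,\Delta U\ \text{ for }\tau\le1 .
\end{equation}
For $b\in Z\cap G$, let $\varrho=\varrho_b:=\ve_1(1-|b|)$ and
$D_b:=D(b,4\varrho)$. If $\ve_1$ is small, these disks are disjoint and lie in
$G$. By \eqref{hor} and \eqref{lap}, $|F|^2\asymp\Delta U$ outside them. On
$D_b$, the function $\Delta U$ is comparable to a number $M_b$, and
$|F|^2\asymp M_b|z-b|^2/\varrho^2$. Also $|\partial U(b)|\ole M_b\varrho$.

We claim that there is a density $S\asymp M_b|z-b|^2/\varrho^2$ on $D_b$ such
that
\begin{equation}\label{fix}
\int_{D_b}Q\,(S-\Delta U)\,dm=4\pi\,\partial U(b)\operatorname{Res}_bQ
\end{equation}
for every $Q$ analytic on $\ov{D_b}$ apart from a simple pole at $b$.

First multiply $\Delta U$ by $\min(1,|z-b|^2/\varrho^2)$. Sweep the removed
mass onto the circles $|z-b|=R$, and average over $R\in(2\varrho,3\varrho)$.
The resulting density $S_1$ has the required size and gives analytic functions
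the same integrals as $\Delta U$. The defect
\[
d:=4\pi\,\partial U(b)-\int_{D_b}\frac{S_1-\Delta U}{z-b}\,dm
\]
satisfies $|d|\ole M_b\varrho$. Choose $b'$ with $|b'-b|=\ve_2\varrho$ and
$(b'-b)d\ge0$. Remove the mass $(b'-b)d\ole\ve_2M_b\varrho^2$ uniformly from
the annulus $2\varrho<|z-b'|<3\varrho$, and spread it uniformly over
$D(b',\ve_2\varrho/2)$. If $\ve_2$ is a small constant, the new density $S$
still has the required size. By the mean value property, integrals of analytic
functions are unchanged, and the integral of $1/(z-b)$ increases by $d$. This
proves \eqref{fix}.

Put $S:=\Delta U$ outside the disks $D_b$, and $h:=S/|F|^2\asymp1$. Let $Q=q/F$
and $G'=G\cap\{\tau_1<\tau<\tau_2\}$, where $\tau_1=\frac322^{-j}\log a$ and
$\tau_2>1$. By the Cauchy--Green formula and \eqref{fix},
\[
\int_{G'}q\ov Fh\,dm=\int_{G'}Q\,\Delta U\,dm
+4\pi\sum_{b\in Z\cap G'}\partial U(b)\operatorname{Res}_bQ
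=-2i\int_{\partial G'}Q\,\partial U\,dz .
\]
The radii contribute nothing to the last integral. The arc $\tau=\tau_2$
contributes $O(e^{-(1-\mu/2)\tau_2})$. On the arc $\tau=\tau_1$ we have
$|Q\,\partial U|\ole\tau_1|F|\ole\tau_1^{1/2}$. Letting $j,\tau_2\to\infty$, we
obtain \eqref{ann}.

\emph{Step 3: approximation of $F$.} From now on $n=n_k:=j_k^2\,2^{j_k}$ with
$k$ large, and $\rho:=\rho_{1/n}(0)\asymp n^{\al-2}$.

Let $\Pi_k$ be the product of the factors with $j\le j_k$. It is analytic and
bounded by $c^{j_k}$ for $\log|z|\le2^{-j_k-1}\log a$. So its Taylor polynomial
$\Pi_k^*$ of degree $n/4$ differs from it on $\ov\D$ by
$\ole(2c)^{j_k}a^{-j_k^2/8}\ole n^{-5}$. For $\tau\ge2^{-50j_k}$ we have
$|\Pi/\Pi_k-1|\ole\exp(-2^{50j_k})$. For smaller $\tau$ we use
$|\Pi|+|\Pi_k|\ole\tau^{-1/2}$. This gives
\begin{equation}\label{ap1}
\int_G|z|^{-\kappa}|\Pi-\Pi_k^*|\,dm\ole n^{-5}.
\end{equation}

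Fix an integer $l\ge K^2+2$. For every $y>0$ there is $Q_y\in\bP_{n/4}$ with
\[
Q_y(-y)=1,\qquad|Q_y(z)|\ole(1+|z|/\rho)^{-l}\quad\text{on }\ov G .
\]
For $y\ge2$, take $(-z/y)^{n/4}$. For $y<2$, take the $l$-th power of the
polynomial in Lemma \ref{dz}(ii), with $\xi=-y$ and $j=\lfloor n/(20l)\rfloor$.
Indeed, by symmetry $\tilde\xi$ is negative, and $|\tilde\xi|\ge\rho$. Also
$|\tilde\xi-\xi|\ole\rho$, because $|\Psi'(-1-v)|\asymp v^{1-\al}$ for
$0<v\ole1$. After renormalization, a given $Q_y$ serves all nearby values of
$y$, so the choice can be made measurable in $y$.

On $G$ we have $|z+y|\asymp|z|+y$ and
$z^{-\kappa}=c_\kappa\int_0^\infty y^{1-\kappa}(z+y)^{-2}dy$. Hence the
polynomial
\[
R(z):=c_\kappa\int_0^\infty y^{1-\kappa}\Big(\frac{1-Q_y(z)}{z+y}\Big)^2dy
\]
satisfies
\begin{equation}\label{ap2}
|z^{-\kappa}-R(z)|\ole|z|^{-\kappa}(1+|z|/\rho)^{-l},\qquad z\in G .
\end{equation}
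Put $F_n:=RT\Pi_k^*\in\bP_{n-1}$.

\emph{Step 4: perturbation of the weight.} Let $d\nu=h\,dm$, and let $\pi_n$ be
its orthonormal polynomials. By Lemma \ref{gauge}(iii), the last assertion of
Theorem \ref{th2} applies on the arc $|z|=1$, $|\theta|\le\pi/4$. Thus
$|\pi_n|\oge\sqrt n$ on the set $|\theta|\le\pi/4$, $\ve_3/n<\tau<2\ve_3/n$. By
\eqref{hor}, on this set $|F|\oge a^{j_k-i_k}=n^{(1-\de)/2-o(1)}$. Hence
$n^\de\int|\pi_nF|\,d\nu\to\infty$. By the Banach--Steinhaus theorem, there is
a real function $v$ with $|v|\le1$ such that
\begin{equation}\label{bs}
\Big|\int v\,\pi_n\ov F\,d\nu\Big|\ge n^{-\de}
\end{equation}
for infinitely many $n=n_k$. We keep only these $n$.

Let $\mathcal P$ be the orthogonal projection of $L^2(\nu)$ onto $\bP_{n-1}$.
For complex $\epsilon$ with $|\epsilon|\le1/2$, put
\[
f_\epsilon:=\pi_n-\epsilon(I+\epsilon\mathcal Pv)^{-1}\mathcal P(v\pi_n),\qquad
J_n(\epsilon):=\int v\,f_\epsilon\ov F\,d\nu .
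\]
Then $\mathcal P((1+\epsilon v)f_\epsilon)=0$ and
$\|f_\epsilon\|_{L^2(\nu)}\le2$. By \eqref{jac}, $|f_\epsilon|\ole n^2$ on
$\ov G$. So $u_n:=\log|J_n|/\log n$ is subharmonic, $u_n\le3$ for large $n$,
and $u_n(0)\ge-\de$ by \eqref{bs}.

Let $\Gamma=[\ve_4,1/4]$, and let $\varpi$ be harmonic measure at $0$ in
$D(0,1/2)\setminus\Gamma$. Fatou's lemma gives
\[
\int_\Gamma\limsup_nu_n\,d\varpi\ge-\de-3(1-\varpi(\Gamma)).
\]
Since $\varpi(\Gamma)\to1$ as $\ve_4\to0$, there is a real
$\epsilon\in(0,1/4]$ such that $|J_n(\epsilon)|\ge n^{-2\de}$ for infinitely
many $n$.

We show that the weight $(1+\epsilon v)h$ is the one we want. Let
$\nu_\epsilon$ be the corresponding measure, and let $S_n$ be the maximum in
Theorem \ref{th3} for $\nu_\epsilon$. The polynomial $f_\epsilon$ is a bounded
multiple of the $n$-th orthonormal polynomial of $\nu_\epsilon$. By \eqref{jac}
and \eqref{rad}, for $z\in L$,
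\[
|f_\epsilon(z)|\ole S_n^{1/2}\rho_{1/n}(z)^{-1}
\ole S_n^{1/2}\rho^{-1}|1+z/\rho|^{l-2}.
\]
By the maximum principle, the resulting bound holds in $G$ as well. Using
\eqref{ann} and the orthogonality of $f_\epsilon$ to $F_n$, we get
\[
\epsilon J_n(\epsilon)=\int f_\epsilon\ov F\,d\nu_\epsilon
=\int f_\epsilon\,\ov{(F-F_n)}\,d\nu_\epsilon .
\]
Now $F-F_n=(z^{-\kappa}-R)T\Pi+RT(\Pi-\Pi_k^*)$. By \eqref{ap1} and
\eqref{ap2},
\[
n^{-2\de}\ole\frac{S_n^{1/2}}\rho\int_G\frac{|z|^{-\kappa}|\Pi|}{(1+|z|/\rho)^2}\,dm+n^{-3}
\ole S_n^{1/2}\rho^{-\mu/2}+n^{-3}.
\]
Thus $S_n\oge n^{-(2-\al)\mu-4\de}$ for infinitely many $n$. It remains to take
$\de$ small and $\mu$ close to $1/\al$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th4}]
Let $z_n\in L$. It suffices to show that every subsequence has a further
subsequence along which the formula holds at the points $z_n$. We pass to
subsequences without further mention, and assume that $z_n\to z_*$. Put
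\[
\z_n(\xi):=z_n+\frac{\Phi(z_n)}{n\Phi'(z_n)}\,\xi,\qquad
g_n(\xi):=\frac{\pi_n(\z_n(\xi))}{\sqrt n\,|\Phi'(z_n)|}.
\]
In the variable $\xi$, the domain $G$ converges to $\mathbf H:=\{\re\xi<0\}$.
By Theorem \ref{th1} and the Bernstein--Walsh inequality, $g_n$ converges
locally uniformly to an entire function $g$ with $|g|\ole\max(1,e^{\re\xi})$.
The measures $n\sigma$, written in the variable $\xi$, converge locally to
$h(z_*)|g|^2dm$ on $\mathbf H$. By the Paley--Wiener--Schwartz theorem,
$g(\xi)=\langle\mathcal T,e^{y\xi}\rangle$ for a distribution $\mathcal T$ in
the variable $y$, supported in $[0,1]$.

Let $v\in C_c^\infty(0,1)$ and $\hat v(\xi):=\int v(y)e^{y\xi}dy$. The Faber
polynomials $F_j$ of $\ov G$ satisfy $F_j-\Phi^j\to0$ uniformly on $\ov\Om$
\cite[Chapter IV]{fab}. So the polynomials
$q_n:=n^{-1}\sum_jv(j/n)\Phi(z_n)^{-j}F_j$ are uniformly bounded on $\ov G$,
and $q_n\circ\z_n\to\hat v$ for $\re\xi>0$. By Vitali's theorem, the
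convergence holds locally uniformly in $\C$.

For small $\de>0$, the polynomial $q_n\,p_{\lfloor\de n\rfloor,3,z_n}$ has
degree less than $n$, so it is orthogonal to $\pi_n$. By dominated convergence,
$\int_{\mathbf H}g\,\ov{\hat vQ_\de}\,dm=0$, where $Q_\de$ is entire,
$Q_\de(0)=1$, and $|Q_\de|\ole\max(1,e^{\de\re\xi})$ uniformly in $\de$. As
$\de\to0$ we have $Q_\de\to1$ pointwise. By Parseval's formula on vertical
lines,
\[
0=\int_{\mathbf H}g\,\ov{\hat v}\,dm=\pi\langle\mathcal T,\ov{v(y)}/y\rangle .
\]
Hence $\mathcal T$ is supported in $\{0,1\}$. Since $g$ is bounded on the
imaginary axis, $g=b_0+b_1e^\xi$. By \eqref{car},
$\int_{\mathbf H\cap D(0,R)}|g|^2dm\ole R$ for $R\ge1$, so $b_0=0$.

To find $|b_1|$, put $Y_n:=n(\Phi_n\circ\z_n/\Phi(z_n)-1)$. Here $r\asymp t$ in
$E$. So by \eqref{reg} we may assume that $Y_n\to Y$ locally uniformly on
$\mathbf H$, with
\[
|Y(\xi)-i\im\xi|\ole1+|\re\xi|,\qquad1+|Y(\xi)|\asymp1+|\xi| .
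\]
Apply \eqref{pois} with $z_0=z_n$ and $u=N/n$, where $N$ is large, and let
$n\to\infty$. The tails of the integral are controlled by \eqref{car}. We get
\[
h(z_*)|b_1|^2\int_{\mathbf H}\theta_N\,\frac{2N}{|Y+N|^2}\,e^{2\re\xi}\,dm(\xi)
=1+O(N^{-\gamma/2}).
\]
Here $\theta_N$ is the limit of the cutoff $\theta$. It equals $1$ when
$\max(1,-\re Y)\le\sqrt N$, and $|Y+N|\asymp N+|\xi|$ on its support.
Substitute $\im\xi=Ny$ and let $N\to\infty$. By dominated convergence, the
integral tends to
\[
\int_{-\infty}^0e^{2x}dx\int_{-\infty}^\infty\frac{2\,dy}{1+y^2}=\pi .
\]
Therefore $|g(0)|^2=|b_1|^2=1/(\pi h(z_*))$, as required.
\end{proof}

\end{document}
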